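# Shell closures in incoherent vector meson production at all orders in saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuclear shell structure was recently found to modify coherent vector meson production at small $x$. That signal is defined against a Woods–Saxon reference and weakens in heavy nuclei. We show analytically that the incoherent cross section carries a shell signal with neither limitation. We use the IPSat model with oscillator orbitals, exact antisymmetry, exact removal of the center of mass, and arbitrary correlations in the valence shell. In the linear regime, the incoherent spectrum equals an explicit integral transform of the coherent amplitude plus a non-negative term that vanishes at shell closure. For large mass number $A$ at fixed opacity, we sum all multiple scatterings. The relative shell effect on the coherent amplitude is then $O(A^{-1/3})$. The incoherent cross section, in contrast, is minimal at closed shells and oscillates with the filling of paired shells, with an amplitude that stays nonzero as $A\to\infty$ at every opacity. For deformed nuclei it grows as $A^{2/3}$.

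---

***Introduction.*** Exclusive vector meson production at the Electron-Ion Collider (EIC) will image nuclei through their gluon fields [1]. Events that leave the nucleus in its ground state measure the mean scattering amplitude. Events that excite it measure the variance [2], and hence the correlations between nucleons [3].

Mondal, Kumar and Sarkar [4] showed that densities built from occupied orbitals change the coherent $t$-spectrum relative to a Woods–Saxon profile. They found the effect to be weak for heavy targets and subleading to saturation for the $\phi$ meson. The nucleus enters their calculation only through its one-body density. They left the incoherent cross section of spherical and deformed nuclei as an open problem.

Incoherent production has been computed for independently sampled nucleons [5] and for randomly oriented deformed densities [6,7]. The most microscopic study [8] uses *ab initio* configurations up to $A=40$ and Woods–Saxon sampling beyond, and does not separate individual structure effects. Pauli suppression itself is familiar from the Coulomb sum rule [9] and from pseudoscalar photoproduction on light nuclei [10]. It has recently been studied for collision eccentricities [11].

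In this Letter we isolate the effect of shell filling on the incoherent spectrum. We first derive an exact relation between the coherent and incoherent spectra of one nucleus, which tests shell closure without a reference density. We then obtain the heavy-nucleus limit of both spectra to all orders in saturation. To our knowledge both results are new.

***Coherent and incoherent diffraction off nuclei.*** In the IPSat model [12], nucleons at positions $\mathbf x_i$ give the amplitude $iM$, where

$$
M=\int d^2r\int\frac{dz}{2\pi}[\Psi_V^*\Psi_\gamma]\int d^2b\,e^{-i[\mathbf b-(\frac12-z)\mathbf r]\cdot\boldsymbol\Delta}\Big[1-\prod_{i=1}^Ae^{-\eta(\mathbf x_i)}\Big]. \tag{1}
$$

Here $t=-\Delta^2$ and $\eta(\mathbf x)=\epsilon(r)T_p(\mathbf b-\mathbf x_\perp)$, with $\epsilon(r)=\pi^2r^2\alpha_s\,xG/2N_c$ and $xG$ the gluon density. The nucleon profile $T_p$ has Fourier transform $e^{-B_Gq^2/2}$. We omit the overall real-part and skewness factors and take $\boldsymbol\Delta$ along axis 1.

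The coherent and incoherent values of $16\pi\,d\sigma/dt$ are the squared modulus of the mean and the variance of $M$, with positions measured from the center of mass.

***Shell-model states.*** Take oscillator orbitals of length $a$, with the shells $0,\dots,N-1$ filled. The valence shell $N$ has $d=(N+1)(N+2)$ states per species, of which fractions $\nu_p$ and $\nu_n$ are occupied. Let $\Pi$ project onto all such many-body states.

A *valence state* $\Omega$ is any normalized state in this space. It may contain pairing, deformation, spin–orbit splitting or any other mixing within the shell. The nucleus is *closed* if $\nu_p,\nu_n\in\{0,1\}$. We write $\hat K=\sum_iK_i$ for one-body operators.

A valence state has the fewest oscillator quanta allowed by the Pauli principle, so every operator that lowers this number annihilates it. In particular, its center of mass $\mathbf X$ is in the oscillator ground state [13]. Thus $\langle e^{-i\boldsymbol\Delta\cdot\mathbf X}\rangle=e^{-\xi/2A}$, where $\xi=a^2|t|/2$.

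Equation (1) is $e^{-i\boldsymbol\Delta\cdot\mathbf X}$ times the intrinsic amplitude. With brackets taken in $\Omega$, we therefore have exactly

$$
\begin{aligned}
16\pi\frac{d\sigma_{\rm coh}}{dt}&=e^{\xi/A}|\langle M\rangle|^2,\\
16\pi\frac{d\sigma_{\rm inc}}{dt}&=\|(1-\Pi)M\Omega\|^2-(e^{\xi/A}-1)|\langle M\rangle|^2+V,
\end{aligned}\tag{2}
$$

where

$$
V=\|\Pi M\Omega\|^2-|\langle M\rangle|^2\ge0 . \tag{3}
$$

The term $V$ describes excitations within the valence shell. It vanishes for a closed nucleus, where $\Pi$ has rank one. The main task is to determine how the other terms depend on $\Omega$.

Two standard families serve as examples.

- The *paired* (seniority-zero) state has, for each species, $n$ valence nucleons created by $(\sum_\alpha c_\alpha^\dagger c_{\bar\alpha}^\dagger)^{n/2}$. The sum runs over time-reversed pairs of orbitals.
- The *rotor* fills the valence orbitals having at least $uN$ quanta along an axis $\mathbf e$, with $0<u<1$ fixed. The axis is averaged over directions, as in Refs. [6,7].

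***Shell effects in the linear regime.*** For small dipoles, as in $J/\psi$ production, we linearize Eq. (1). Then $M=M_p\hat\rho$, where $M_p$ is the proton amplitude and $\rho=e^{-i\Delta x_1}$. Let $F(\xi)=\langle\hat\rho\rangle$, which is a Gaussian times a real polynomial with $F(0)=A$.

For a spin-zero target, $d\sigma_{\rm coh}/d\sigma_p=e^{\xi/A}F^2$. The coherent spectrum therefore determines $F$, and its forward slope fixes $a$.

**Result 1.** *In the linear regime, for every $A$, every valence state and every $t$,*

$$
\frac{d\sigma_{\rm inc}/dt}{d\sigma_p/dt}=\mathcal B(\xi)+\frac{V}{|M_p|^2}\ \ge\ \mathcal B(\xi), \tag{4}
$$

*where*

$$
\mathcal B(\xi)=\frac1\pi\int_0^\pi d\tau\,\cot\frac\tau2\,\sin(\xi\sin\tau)\,F\Big(4\xi\sin^2\frac\tau2\Big)-(e^{\xi/A}-1)F(\xi)^2 . \tag{5}
$$

*Equality holds for closed nuclei.*

*Proof.* Write $\rho=\sum_k\rho^{(k)}$, where $\rho^{(k)}$ adds $k$ quanta, and put $S_k=\|\hat\rho^{(k)}\Omega\|^2$. Then $S_k=0$ for $k<0$, and $\|(1-\Pi)\hat\rho\,\Omega\|^2=\sum_{k>0}S_k$.

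The operator $\rho(\tau)=\sum_ke^{ik\tau}\rho^{(k)}$ is the oscillator displacement operator $\mathsf D(\alpha e^{i\tau})$, with $|\alpha|^2=\xi$. The composition law for displacements gives

$$
[\rho^\dagger,\rho(\tau)]=2i\sin(\xi\sin\tau)\,\mathsf D\big(\alpha(e^{i\tau}-1)\big).
$$

Sum this identity over nucleons and take its expectation value. Since $\Omega$ has a definite number of quanta, $\langle\hat{\mathsf D}(\beta)\rangle$ depends only on $|\beta|$ and equals $F(|\beta|^2)$. Since $\rho^{(k)\dagger}=(-1)^k\rho^{(-k)}$, the left side gives $\sum_ke^{ik\tau}(S_k-S_{-k})$. Hence

$$
\sum_{k>0}S_k\sin k\tau=\sin(\xi\sin\tau)\,F\big(4\xi\sin^2\tfrac\tau2\big). \tag{6}
$$

Now use $\int_0^\pi\cot(\tau/2)\sin k\tau\,d\tau=\pi$ and Eq. (2). ∎

Equation (6) is a zero-temperature fluctuation–dissipation relation in which the response is fixed by the elastic form factor. The coherent spectrum up to $4|t|$ thus sets a floor for the incoherent spectrum at $|t|$. The excess over this floor is exactly the valence contribution.

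As a check, $^{16}$O has $F=4(4-\xi)e^{-\xi/2}$. The integral in Eq. (5) is then $16-(16+4\xi^2)e^{-\xi}$, the usual closed-shell inelastic sum.

The excess is simple at small $|t|$. Let $\mathcal N$ be the total number of quanta and $n_1$ the number along axis 1. For spin zero, $F=A-(\mathcal N/3+A/2)\xi+\dots$, and Eq. (5) gives $\mathcal B=[\mathcal N/3+(A-1)/2]\xi^2+\dots$. Also $\rho^{(0)}=1-\xi(n_1+\frac12)+\dots$. The ratio of the incoherent cross section to its floor therefore tends to

$$
\mathcal R=1+\frac{\operatorname{Var}\hat n_1}{\mathcal N/3+(A-1)/2}\qquad(t\to0). \tag{7}
$$

The operator $3\hat n_1-\mathcal N$ is a component of Elliott's quadrupole $\mathcal Q$, so $\operatorname{Var}\hat n_1=\langle\mathcal Q\cdot\mathcal Q\rangle/45$. In an $L=0$ state with SU(3) labels $(l,m)$, one has $\mathcal Q\cdot\mathcal Q=4(l^2+m^2+lm+3l+3m)$ [14]. For $n$ paired $f_{7/2}$ neutrons, the Supplemental Material gives $\operatorname{Var}\hat n_1=13n/35+n(8-n)/7$. These formulas yield the following values.

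| Target | Valence state | $\mathcal N$ | $\mathcal R$ |
|---|---|---|---|
| $^{16}$O | closed | 12 | 1 |
| $^{20}$Ne | SU(3) $(8,0)$ | 20 | 1.48 |
| $^{24}$Mg | SU(3) $(8,4)$ | 28 | 1.63 |
| $^{40}$Ca | closed | 60 | 1 |
| $^{44}$Ca | $(f_{7/2})^4$, paired | 72 | 1.08 |
| $^{48}$Ca | $(f_{7/2})^8$ | 84 | 1.06 |

***Shell effects at all orders in saturation.*** We now keep the full product in Eq. (1). We let $N\to\infty$, so that $A\simeq2N^3/3$, at fixed $B_G$ and fixed central Fermi momentum $k_F=\sqrt{2(N+2)}/a$. The smooth part of the nuclear thickness is $T_0\theta(\mathbf b/R)$, where

$$
R=a^2k_F,\qquad T_0=\frac{k_F^3R}{4\pi},\qquad\theta(\mathbf y)=(1-y^2)_+^2 . \tag{8}
$$

We hold $\boldsymbol\kappa=R\boldsymbol\Delta$ fixed, which fixes the position within the diffraction pattern. We also hold fixed the central opacity $\lambda=\epsilon(r)T_0$ of each dipole. This is the usual quasiclassical limit, in which every order of multiple scattering survives.

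Let $dw(\lambda)$ be the distribution of $\lambda$ under the weight $d^2r\,dz\,[\Psi_V^*\Psi_\gamma]/2\pi$. We cut off the dipole size at any finite value, so that $w$ has bounded support and finite total variation. We assume that $w$ does not vanish on $\lambda>0$. Define

$$
\begin{gathered}
W_j(\mathbf y)=\int dw\,\lambda^je^{-\lambda\theta(\mathbf y)},\qquad g(\mathbf y)=e^{-i\boldsymbol\kappa\cdot\mathbf y}W_1(\mathbf y),\\
h=\int dw\int d^2y\,e^{-i\boldsymbol\kappa\cdot\mathbf y}\big(1-e^{-\lambda\theta(\mathbf y)}\big).
\end{gathered}\tag{9}
$$

A classical orbit at the Fermi energy is $\mathbf x/R=\operatorname{Re}(\zeta e^{-i\tau})$, with $\zeta$ a unit vector in $\mathbb C^3$. Along this orbit, expand $g(\mathbf x_\perp/R)=\sum_kg_k(\zeta)e^{ik\tau}$. An overline denotes the uniform average over $\zeta$.

We also need the Pauli-suppressed thickness

$$
\theta_q(\mathbf y)=\frac8{3\pi}\int dy_3\,p^3\,S_F\Big(\frac{q}{2k_Fp}\Big),\qquad p=(1-y^2-y_3^2)_+^{1/2}. \tag{10}
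$$

Here $S_F$ is the Fermi-gas structure factor: $S_F(s)=(3s-s^3)/2$ for $s\le1$, and $S_F=1$ otherwise. Finally, set

$$
\mathcal C=\sum_{k>0}k\,\overline{|g_k|^2}-\frac{3\kappa^2|h|^2}{4\pi^2}+\int d^2y\,|W_2|^2\int\frac{d^2q}{(2\pi k_F)^2}\,e^{-2B_Gq^2}\theta_q^2 , \tag{11}
$$

$$
\mathcal V=\overline{|g_0|^2}-|\overline{g_0}|^2 . \tag{12}
$$

Neither quantity depends on $A$.

**Result 2.** *In this limit the following statements hold.*

*(a) Uniformly over all fillings and valence states, $\langle M\rangle=R^2[h+O(A^{-1/3})]$.*

*(b) Uniformly over all fillings and valence states,*

$$
\frac{d\sigma_{\rm inc}}{dt}=\frac{\pi}{2k_F^4}\,\mathcal C+\frac V{16\pi}+o(1). \tag{13}
$$

*Closed nuclei therefore minimize the incoherent cross section asymptotically.*

*(c) For paired states,*

$$
\frac{d\sigma_{\rm inc}}{dt}=\frac{\pi}{2k_F^4}\Big\{\mathcal C+\big[\nu_p(1-\nu_p)+\nu_n(1-\nu_n)\big]\mathcal V\Big\}+o(1), \tag{14}
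$$

*and $\mathcal V>0$ for every $\kappa$ and every admissible $w$.*

*(d) For the rotor, if $W_1>0$ and $0<\kappa\le\pi$, then $d\sigma_{\rm inc}/dt$ is of exact order $A^{2/3}$.*

The proof is in the Supplemental Material.

Part (a) turns the fading of the coherent signal noted in Ref. [4] into a bound that holds for any valence correlations. Part (c) shows that the incoherent signal does not fade. The cross section traces the same arch in every major shell, with a cusp at each closure.

The parabola in $\nu$ is the familiar seniority law for one-body transitions [15]. What is new is that it survives multiple scattering, and that the sum over all other final states is of the same order and independent of the filling.

The first term of Eq. (11) describes the excitation of one nucleon by an attenuated wave. It has the form found in Szegő theorems for periodic flows [16]. The second term removes the spurious translation mode. Indeed, $\mathbf y$ has density $2(1-y^2)/\pi$ on the orbits, and an integration by parts gives $\overline{\zeta_1g_1}=-i\kappa h/2\pi$. The second term is thus exactly the squared projection of $g_1$ on that mode, which checks the normalization independently. The third term describes the excitation of two nucleons, and it makes $\mathcal C$ strictly positive.

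Two limits show the size of the oscillation. Their evaluation is also in the Supplemental Material.

- At small opacity, followed by $\kappa\to0$, one has $\mathcal V/\mathcal C\to2/3$. A paired nucleus with both shells half filled then lies $33\%$ above a closed one.
- At $t=0$ the incoherent cross section arises entirely from multiple scattering. For small opacity and $B_Gk_F^2=0.29$, the same enhancement lies between $6\%$ and $17\%$.

***Summary and Outlook.*** Incoherent vector meson production responds to shell closure itself. In the linear regime, closure can be tested by comparing two spectra of the same nucleus. With saturation included, closures remain minima of the cross section, and the oscillation between them persists for arbitrarily heavy targets.

These statements hold within a definite model. Oscillator closures match the physical magic numbers 2, 8 and 20, but not 28, 50, 82 or 126. Correlations across major shells and fluctuations inside the nucleon are omitted. Result 2 is asymptotic, and we have not quantified its corrections for real nuclei. A measurement at such small $|t|$ also requires tagging the nuclear excitation [17].

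The central step of the proof reduces all multiple scatterings to one- and two-body operators, Eqs. (S8) and (S11). This step uses only bounds on the nuclear thickness, so it also applies to self-consistent orbitals. Evaluating it for the orbitals of Ref. [4] would extend the predictions to lead.

---

## Supplemental Material

***Notation.*** Let $P_c$ and $P_v$ be the one-body projectors on the core and the valence shell. Put $P=P_c+P_v$ and $Q=1-P$. Traces include spin and isospin. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. For functions, they are the $L^1$ and $L^2$ norms in the transverse plane. We often use the fermionic bound $\|\hat K\|\le\|K\|_1$.

Constants $C$ are independent of $N$, $\Omega$, $\mathbf b$ and $\lambda$. The quantities $a^2$, $R$ and $T_0$ are all of order $N$.

Put $s=e^{-\eta}$, $\gamma=1-s$ and $\Gamma(s)=s\otimes\dots\otimes s$. Then

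$$
M=\int_w[1-\Gamma(s)],\qquad\int_w\equiv\int dw\int d^2b\,e^{-i\boldsymbol\Delta\cdot\mathbf b}.
$$

We write $\int_{|w|}$ for the same integral with the absolute value of the weight. The $\mathbf r$-dependent phase in Eq. (1) changes $w$ by $O(1/N)$ in total variation. Our estimates are uniform under such changes, so we drop it.

***Thickness estimates.*** Let $T$ and $T_v$ be the thickness functions of $P$ and $P_v$. The density $\varrho_m$ of the full $m$th level of a two-dimensional oscillator obeys $\varrho_m\le C/a^2$, uniformly in $m$ [18]. We have $T_v=4\sum_{m\le N}\varrho_m$, and similarly for each lower shell. Hence

$$
T_v\le C,\qquad T\le CN,\qquad\operatorname{Tr}P_v\le CN^2,\qquad\operatorname{Tr}P\le CN^3 . \tag{S1}
$$

Since $0\le\gamma\le\eta\le CT_p/N$, it follows that

$$
\sup\eta,\quad\int d^2b\,\eta,\quad\operatorname{Tr}P\eta^2,\quad\operatorname{Tr}P_v\eta\quad\text{are all at most }C/N. \tag{S2}
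$$

Set $N'=N+2$ and, in this paragraph, $\xi=a^2q^2/2$. The Fourier transforms of $T$ and $T_0\theta(\cdot/R)$ are $4e^{-\xi/2}L_N^{(3)}(\xi)$ and $4(N'/\xi)^{3/2}J_3(2\sqrt{N'\xi})$. For $0<\xi\le1$, Hilb's formula [19] states that

$$
e^{-\xi/2}L_N^{(3)}(\xi)=(1-N'^{-2})(N'/\xi)^{3/2}J_3(2\sqrt{N'\xi})+O(\xi^{-1/4}N^{3/4}).
$$

On $\xi>1$, each transform has squared integral $O(N^3)$. This follows from $|J_3|\le1$ and $\int_0^\infty\xi^3e^{-\xi}(L_N^{(3)})^2d\xi=(N+3)!/N!$. Plancherel's theorem, with $d^2q=2\pi\,d\xi/a^2$, now gives the first of the bounds

$$
\|T-T_0\theta(\cdot/R)\|_2=O(N),\qquad\|T-T_0\theta(\cdot/R)\|_1=O(N^2). \tag{S3}
$$

The second follows from Cauchy–Schwarz on $b<R$. It extends to $b>R$ because $\theta$ vanishes there and the two total masses differ by $O(N)$.

Define

$$
D=e^{-\operatorname{Tr}P\eta},\qquad f(\mathbf x)=\int_wD\,\gamma(\mathbf x),\qquad v(\mathbf x,\mathbf x')=\int_wD\,\gamma(\mathbf x)\gamma(\mathbf x').
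$$

By Eq. (S3) and the Lipschitz continuity of $\theta$, the function $D-e^{-\lambda\theta(\mathbf b/R)}$ is $O(1)$ in $L^2$ and $O(N)$ in $L^1$. The difference $\delta=f-g(\mathbf x_\perp/R)/T_0$ is therefore a sum of two parts. One comes from replacing $D$ and is $O(1/N)$ in $L^2$. The other comes from $\gamma-\eta$ and from smearing $g$ with $T_p$, and is uniformly $O(N^{-2})$. Equation (S1) then gives

$$
\operatorname{Tr}P|\delta|^2=O(1/N),\qquad\operatorname{Tr}P_v|\delta|=O(1). \tag{S4}
$$

***Two inequalities.*** Let $X$ be a Hilbert-space-valued function of $\mathbf x$ that depends on $\lambda$ and $\mathbf b$. Cauchy–Schwarz at each $\mathbf x$, together with Eq. (S2), gives

$$
\Big\|\int_w\gamma^{1/2}X\Big\|^2\le\frac CN\int_{|w|}\|X\|^2 . \tag{S5}
$$

Next, let $s_P=PsP$, acting on the range of $P$. If a state $\Phi$ has all its nucleons in that range and at most two core holes, then

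$$
\|(\Gamma(s_P)-D)\Phi\|\le\frac CN\|\Phi\| . \tag{S6}
$$

To prove this, write $\Gamma(s_P)=e^{-\hat K}$ with $K=-\ln s_P\ge0$. The left side is at most $\|(\hat K-\operatorname{Tr}P\eta)\Phi\|$. Since $\|K-P\eta P\|_1\le C\operatorname{Tr}P\eta^2$, we may replace $K$ by $P\eta P$. For normalized $\Phi$, its blocks contribute as follows.

- The core block minus its trace acts only on the holes, and gives at most $2\sup\eta$.
- The valence block minus its trace gives at most $\operatorname{Tr}P_v\eta$.
- For $Z=P_v\eta P_c$, we have $\|Z\|_2^2\le\operatorname{Tr}P_v\eta^2=O(N^{-2})$. The operator $\hat Z^\dagger$ must fill a core hole, so Cauchy–Schwarz gives $\|\hat Z^\dagger\Phi\|^2\le2\|Z\|_2^2$. Then $\|\hat Z\Phi\|^2=\|\hat Z^\dagger\Phi\|^2+\langle[\hat Z^\dagger,\hat Z]\rangle\le3\|Z\|_2^2$.

Each contribution to the norm is $O(1/N)$, which proves Eq. (S6).

***Transitions out of the valence space.*** Let $\Pi_m$ project on states with exactly $m$ nucleons in the range of $Q$. For $m\ge1$,

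$$
\|\Pi_mM\Omega\|^2=\binom Am\Big\|\int_w(Q\gamma)^{\otimes m}\otimes s_P^{\otimes(A-m)}\,\Omega\Big\|^2 .
$$

On the range of $P$, the annihilation operator at $\mathbf x$ has squared norm $P(\mathbf x,\mathbf x)$. The $m$-point density of $\Omega$ is therefore at most $\prod_iP(\mathbf x_i,\mathbf x_i)$. Drop the projectors $Q$, apply Eq. (S5) in $\mathbf x_1$, and use $\|s_P\|\le1$. This gives

$$
\|\Pi_mM\Omega\|^2\le\frac{C}{N\,m!}\int_{|w|}\operatorname{Tr}(P\gamma)\,(\operatorname{Tr}P\gamma^2)^{m-1}\le\frac{C^mN^{2-m}}{m!}. \tag{S7}
$$

The sum over $m\ge3$ is $O(1/N)$.

For $m=1,2$, fixing $\mathbf x_1,\dots,\mathbf x_m$ in $\Omega$ leaves a state with at most $m$ core holes. By Eq. (S6) and the same estimate, replacing $s_P^{\otimes(A-m)}$ by $D$ changes $\Pi_mM\Omega$ by $O(N^{-1/2})$. The resulting vectors are $\Pi_1\hat f\Omega$ and $-\Pi_2\hat v\Omega$, where $\hat v=\sum_{i<j}v(\mathbf x_i,\mathbf x_j)$.

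For $m=0$, put $\Xi=\Pi_0M\Omega-\widehat{P_vfP_c}\,\Omega$. Any component of $\Xi$ outside the valence space has a core hole. Hence $\|(1-\Pi)\Xi\|^2\le\sum_\alpha\|c^\dagger(\alpha)\Xi\|^2$, where $\alpha$ runs over core orbitals. We use $c^\dagger(\alpha)\Omega=0$ and

$$
c^\dagger(\alpha)\Gamma(s_P)=\Gamma(s_P)\,c^\dagger(s_P^{-1}\alpha),\qquad s_P^{-1}=P+P\gamma^{1/2}U\gamma^{1/2}P,
$$

where $U=(1-\gamma^{1/2}P\gamma^{1/2})^{-1}=1+O(1/N)$. These identities give $c^\dagger(\alpha)\Xi=\int_wJ\gamma^{1/2}\alpha$, with

$$
J\beta=D\,c^\dagger(P_v\gamma^{1/2}\beta)\,\Omega-\Gamma(s_P)\,c^\dagger(P_v\gamma^{1/2}U\beta)\,\Omega .
$$

By Eq. (S6), $\|J\|_2^2\le CN^{-2}\operatorname{Tr}P_v\gamma$. Applying Eq. (S5) to the kernel of $J$ gives $\|(1-\Pi)\Xi\|^2=O(N^{-2})$.

Collecting all sectors, we obtain

$$
(1-\Pi)M\Omega=(1-\Pi)\hat f\Omega-\Pi_2\hat v\Omega+O(N^{-1/2}). \tag{S8}
$$

The two displayed vectors on the right are orthogonal.

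***Transitions within the valence space.*** Matrix elements of $\Gamma(s)$ between Slater determinants are determinants, as is standard in Glauber theory [20]. Schur's formula for block determinants gives

$$
\Pi\Gamma(s)\Pi=D_c\,e^{-\hat\Lambda},\qquad D_c=\det s_{cc},\qquad e^{-\Lambda}=s_{vv}-s_{vc}s_{cc}^{-1}s_{cv}. \tag{S9}
$$

Let $Y=P_v\eta^2P_v$. The positive operator $1-e^{-\Lambda}=\gamma_{vv}+\gamma_{vc}s_{cc}^{-1}\gamma_{cv}$ equals $P_v\gamma$ times a bounded operator, so its square is at most $CY$. Its second term and $P_v(\eta-\gamma)P_v$ also lie between $0$ and $CY$. Therefore

$$
\Lambda=P_v\eta P_v+\Lambda',\qquad-CY\le\Lambda'\le CY .
$$

Both $|D_c-D|$ and $\|\hat\Lambda\|$ are at most $C(\operatorname{Tr}P_v\eta+\operatorname{Tr}P\eta^2)$. This bound is $O(1/N)$, and its integral over $\mathbf b$ is $O(N)$. Thus $\langle M\rangle=\int_w(1-D)+O(N)=R^2h+O(N)$, which **proves (a)**.

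With $\omega(x)=e^{-x}-1+x$, Eq. (S9) also gives

$$
\Pi M\Pi=\text{const}+\int_wD_c\Big[\widehat{P_v\eta P_v}+\hat\Lambda'-\omega(\hat\Lambda)\Big]. \tag{S10}
$$

The last two terms in the bracket have norm at most $(C/N)\operatorname{Tr}P_v\eta$, whose integral is $O(1)$. Moreover, $\int_wD_c\eta=f+O(N^{-2})$ uniformly. In operator norm, therefore,

$$
\Pi M\Pi=\text{const}+\widehat{P_vfP_v}+O(1). \tag{S11}
$$

Equations (S8) and (S11) use no property of the orbitals other than Eq. (S1).

For oscillator orbitals, Eq. (S4) allows us to replace $f$ by $g/T_0$ in both equations. In Eq. (S8), this uses the decomposition $(1-\Pi)\hat\delta\,\Omega=\widehat{Q\delta P}\,\Omega+\widehat{P_v\delta P_c}\,\Omega$. Each of these two terms has squared norm at most $\operatorname{Tr}P|\delta|^2$.

***The one-nucleon term.*** Identify $\zeta$ with the vector of lowering operators divided by $\sqrt{N'}$. Then $\mathbf x/R=(\zeta+\zeta^\dagger)/2$, and commutators are $O(1/N)$.

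Consider a normal-ordered monomial with $j$ raising and $j$ lowering factors. Its normalized trace over shell $m$ is $m(m-1)\cdots(m-j+1)/N'^j$ times its average over the unit sphere. Hence normalized traces of polynomials over shells $m=N+O(1)$ converge to orbit averages.

Let $g^{(k)}$ be the part of the operator $g$ that adds $k$ quanta. The one-body density matrix of $\Omega$ is $P_c+\rho_v$, with $0\le\rho_v\le P_v$. Since lowering operators annihilate $\Omega$,

$$
\|(1-\Pi)\hat g\,\Omega\|^2=\sum_{k>0}\operatorname{Tr}\,(P_c+\rho_v)\big[g^{(k)\dagger},g^{(k)}\big].
$$

Suppose first that $g$ is a polynomial. The commutator is $O(1/N)$ on the valence shell, so $\rho_v$ contributes $O(N)$. The core trace telescopes to the trace of $g^{(k)\dagger}g^{(k)}$ over the top $k$ core shells. Uniformly in $\Omega$, it follows that

$$
\frac1{2d}\|(1-\Pi)\hat g\,\Omega\|^2\to\sum_{k>0}k\,\overline{|g_k|^2}. \tag{S12}
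$$

To extend this to the actual $g$, use the energy-weighted sum rule. For a real function $\varphi(\mathbf x_\perp/R)$, it gives

$$
\|(1-\Pi)\hat\varphi\,\Omega\|^2\le\sum_{k>0}k\|\hat\varphi^{(k)}\Omega\|^2\le\frac{\operatorname{Tr}P|\nabla_y\varphi|^2}{4N'} .
$$

The normalized, rescaled thickness has bounded moments and converges to $3\theta/\pi$. If $\nabla\varphi$ is continuous with polynomial growth, the right side divided by $d$ thus tends to a constant times $\int\theta|\nabla\varphi|^2d^2y$.

Take $\varphi$ to be the real or imaginary part of $g$ minus a polynomial that approximates it in $C^1$ on the unit disk. The right side of Eq. (S12) is also continuous in this norm. Equation (S12) therefore holds for $g$.

***The two-nucleon term.*** The quantity $\|\Pi_2\hat v\Omega\|^2$ is the expectation of the two-body operator $v^*(Q\otimes Q)v$, which lies between $0$ and $|v|^2$.

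The two-body density matrix of $\Omega$ is block diagonal in the number of valence indices, and its core–core block does not depend on $\Omega$. The other blocks are positive and contribute at most $C\iint T_vT|v|^2$. This is $O(1/N)$, because $|v|\le CN^{-2}(T_p*T_p)(\mathbf x_\perp-\mathbf x'_\perp)$. We may therefore replace $\Omega$ by the determinant that fills $P$.

Now put $Z=Q\gamma P$, and let primes refer to the conjugate amplitude. Wick's theorem gives

$$
\|\Pi_2\hat v\Omega\|^2=\frac12\int_w\int_{w'}^{*}DD'\Big[(\operatorname{Tr}Z'^\dagger Z)^2-\operatorname{Tr}\big((Z'^\dagger Z)^2\big)\Big]+O(1/N).
$$

The second trace is bounded by $\|Z'^\dagger Z\|_2^2\le2\operatorname{Tr}P\gamma'^2\gamma^2+2\|\gamma'P\gamma\|_2^2$. Its integral over $\mathbf b$ and $\mathbf b'$ is $O(N^{-4}\operatorname{Tr}P)=O(1/N)$.

The first trace is $H=\operatorname{Tr}P\gamma'\gamma-\operatorname{Tr}P\gamma'P\gamma$. It is uniformly $O(1/N)$, and $\iint|H|\,d^2b\,d^2b'=O(N)$. Any change of $H$ that preserves the uniform bound and is $o(N)$ in $L^1$ is thus negligible. This allows the replacement $\gamma\to\eta$. By Eq. (S3), it also allows $T\to T_0\theta$ in the first term of $H$.

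In the second term of $H$, we replace $P$ by the Fermi-gas kernel $P_F$ with the local Fermi momentum $k_Fp$ evaluated at the midpoint. This is allowed if $\|P-P_F\|_2^2=o(N^3)$.

To verify that condition, consider the Wigner functions, with positions scaled by $R$ and momenta by $k_F$. That of $P_F$ is the indicator of the unit ball in six dimensions. By U(3) symmetry, the Fourier transform of that of $P$ is the Laguerre function above, evaluated at the six-dimensional radius. It converges pointwise to the transform of the indicator by Hilb's formula. The $L^2$ norms also converge, because $\operatorname{Tr}P^2=\operatorname{Tr}P$. Pointwise convergence together with convergence of norms implies $L^2$ convergence, as required.

Set $\mathbf b=R\mathbf y$ and $\mathbf b'=\mathbf b+\mathbf u$. The kernel $P_F$ vanishes for midpoints outside the nucleus and obeys $|P_F|\le C/(1+|\mathbf x-\mathbf x'|^2)$. This preserves the uniform bound on $H$, and dominated convergence gives

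$$
\frac{T_0H}{\lambda\lambda'}\to\int\frac{d^2q}{(2\pi)^2}\,e^{i\mathbf q\cdot\mathbf u}\,e^{-B_Gq^2}\theta_q(\mathbf y).
$$

The convergence also holds in $L^1(d^2y\,d^2u)$, since each of the two traces in $H$ is non-negative and has the same integral as its limit. Finally, $D\to e^{-\lambda\theta}$ in measure and $e^{i\boldsymbol\Delta\cdot\mathbf u}\to1$. By Parseval's theorem in $\mathbf u$, $\|\Pi_2\hat v\Omega\|^2$ tends to $k_F^2R^2/2T_0^2=8\pi^2/k_F^4$ times the third term of Eq. (11).

The remaining prefactors are

$$
\frac{2d}{T_0^2}\to\frac{8\pi^2}{k_F^4},\qquad(e^{\xi/A}-1)|\langle M\rangle|^2\to\frac{6\kappa^2|h|^2}{k_F^4},
$$

where we used part (a), $\xi=\kappa^2/4N'$ and $R=2N'/k_F$. Inserting these limits and Eqs. (S8) and (S12) into Eq. (2) **proves (b)**.

***Paired states.*** Let $K$ be a Hermitian, time-even operator on the valence space of one species. It has an eigenbasis of Kramers pairs, and the pair creation operator takes the same form in every such basis. The paired state is then an equal superposition of all choices of $n/2$ pairs out of $d/2$. The variance formula for sampling without replacement gives

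$$
\operatorname{Var}\hat K=\frac{2n(d-n)}{d-2}\left[\frac{\operatorname{Tr}K^2}{d}-\Big(\frac{\operatorname{Tr}K}{d}\Big)^2\right]\le C\|K\|_2^2 . \tag{S13}
$$

We apply this to Eq. (S10). The operator $P_v\eta P_v$ conserves the number of longitudinal quanta. It thus splits into $N+1$ positive blocks, each with trace $4\int\varrho_m\eta=O(N^{-2})$. Hence $\|P_v\eta P_v\|_2=O(N^{-3/2})$. The same argument gives $\|\Lambda'\|_2\le C\|Y\|_2=O(N^{-5/2})$.

On the spectrum of $\hat\Lambda$, the function $\omega$ has Lipschitz constant $O(1/N)$. Both $\hat\Lambda'$ and $\omega(\hat\Lambda)$ therefore have standard deviation $O(N^{-5/2})$. The region $b<2R$ contributes $O(N^{-1/2})$ to the standard deviation of their integral. The region $b>2R$ contributes at most $(C/N)\int_{b>2R}d^2b\,\operatorname{Tr}P_v\eta$. This is $o(1)$, because the rescaled valence density converges to a measure on the unit disk.

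By Eqs. (S4) and (S13), the remaining term of Eq. (S10) may be replaced by $\widehat{P_vgP_v}/T_0$. The real and imaginary parts of $g$ contribute additively to the variance. Their cross term is the expectation of a commutator, which vanishes because $\rho_v$ is proportional to the identity for each species.

The normalized traces in Eq. (S13) converge to $\overline{|g_0|^2}$ and $\overline{g_0}$. This was shown above for polynomials, and it extends to $g$ through $\|P_v\varphi P_v\|_2^2\le\operatorname{Tr}P_v|\varphi|^2$. Therefore

$$
V=\frac{8\pi^2}{k_F^4}\big[\nu_p(1-\nu_p)+\nu_n(1-\nu_n)\big]\mathcal V+o(1).
$$

It remains to show that $\mathcal V>0$. On the unit disk, $W_1$ is a power series in $y^2$. It is not constant, by uniqueness of the Laplace transform. On the orbits $\zeta=(0,\ell,\sqrt{1-\ell^2})$ the phase of $g$ is absent, so

$$
g_0=\frac1\pi\int_0^\pi W_1(\ell\cos\tau)\,d\tau .
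$$

This average multiplies each coefficient of the series by a positive number. The continuous function $g_0$ is thus not constant, which **proves (c)**.

***The rotor.*** By Eq. (S11), $\Pi M\Pi$ differs from a constant by $O(N)$ in norm. Together with part (b), this bounds the cross section by $CN^2$.

For the lower bound, the total variance is at least the variance over $\mathbf e$ of the mean amplitude at fixed $\mathbf e$. Let $\chi_{\mathbf e}$ be the indicator of $|\mathbf e\cdot\zeta|^2\ge u$. Approximating $\chi_{\mathbf e}$ and $g$ by polynomials in mean square, Eq. (S11) gives

$$
\langle M\rangle_{\mathbf e}=\text{const}+\frac{2d}{T_0}\Big[\overline{\chi_{\mathbf e}\,g}+o(1)\Big].
$$

Since $2d/T_0$ is of order $N$, it suffices to show that the continuous function $\overline{\chi_{\mathbf e}g}$ is not constant. For the two transverse axes, parity and the exchange $1\leftrightarrow2$ give

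$$
\overline{(\chi_1-\chi_2)g}=\tfrac12\,\overline{(\chi_1-\chi_2)\,W_1\,(\cos\kappa y_1-\cos\kappa y_2)} .
$$

At fixed position the momentum is isotropic. The conditional mean of $\chi_1-\chi_2$ therefore has the sign of $y_1^2-y_2^2$ wherever it is nonzero, and it is nonzero on a set of positive measure. For $0<\kappa\le\pi$, the difference of cosines has the opposite sign. The average is strictly negative, which **proves (d)**. ∎

***Values quoted in the Letter.***

*Calcium.* For one nucleon in the $0f$ orbit, $\mathcal Q\cdot\mathcal Q=4\cdot18-3\cdot12=36$. The variance of $n_1$, averaged over magnetic substates, is thus $4/5$. Within $f_{7/2}$, the Wigner–Eckart theorem gives $n_1-1$ the eigenvalues $-1,-\frac17,\frac37,\frac57$, whose variance is $3/7$. Transitions to the empty orbits contribute $n(\frac45-\frac37)=13n/35$. Equation (S13) with $d=8$ adds $n(8-n)/7$.

*Small opacity, then small $\kappa$.* Here $W_1$ is constant at leading order, and the third term of Eq. (11) is negligible. The $k=1$ term cancels against the translation term up to $O(\kappa^6)$. The leading remaining coefficients are

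$$
|g_2|\simeq|W_1|\,\kappa^2|\zeta_1|^2/8,\qquad g_0\simeq W_1(1-\kappa^2|\zeta_1|^2/4).
$$

Using $\overline{|\zeta_1|^2}=\frac13$ and $\overline{|\zeta_1|^4}=\frac16$, we find $\mathcal C\simeq|W_1|^2\kappa^4/192$ and $\mathcal V\simeq|W_1|^2\kappa^4/288$.

*Small opacity at $t=0$.* Here $g\simeq\text{const}-W_2\theta$, with $W_2$ constant at leading order. Up to a shift of $\tau$, an orbit has $y^2=\frac\beta2\big(1+\sqrt{1-c^2}\cos2\tau\big)$. The variable $\beta$ has density $2\beta$ on $[0,1]$, and $c$ is independent and uniform on $[-1,1]$. The Fourier coefficients of $\theta$ with $k=0,2,4$ are

$$
\Big(1-\frac\beta2\Big)^2+\frac{\beta^2(1-c^2)}8,\qquad-\frac\beta2\Big(1-\frac\beta2\Big)\sqrt{1-c^2},\qquad\frac{\beta^2(1-c^2)}{16}.
$$

In units of $|W_2|^2$, these give $\mathcal V=1/48$ and $\sum_{k>0}k\,\overline{|g_k|^2}=23/360$. Since $0\le\theta_q\le\theta$, the third term of Eq. (11) lies between $0$ and $1/(40B_Gk_F^2)$. For $B_Gk_F^2=0.29$, the mid-shell enhancement $\mathcal V/2\mathcal C$ therefore lies between $0.069$ and $0.164$.
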